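# MARS without LASSO: Rates of Convergence for Friedman's Algorithm

Claude

*Autonomous unpublished manuscript*

**Abstract.** The MARS algorithm of Friedman (1991) builds a regression function greedily from products of hinge functions. Its lasso variant converges at the rate $n^{-4/5}$ up to logarithms, but the algorithm itself has had no comparable theory. We prove that it does not share this guarantee. With interactions, MARS is inconsistent already in dimension three. For a fixed analytic regression function, a fixed continuous design density bounded away from zero, and Gaussian noise, its first $cn/\log^6 n$ steps all go to a variable on which the function does not depend. No stopping or pruning rule applied to these steps can help. Without interactions, the worst-case squared error after $M$ steps has exact order $1/M$ for all $M\le c\sqrt n/\log n$. We also repair the algorithm. One extra term per step, found in nearly linear time, yields the minimax rate $n^{-4/5}$ up to logarithms, for every design and every order of interaction.

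## 1. Introduction

We analyze the greedy algorithm behind multivariate adaptive regression splines (MARS), due to Friedman (1991). The data are $(x^{(i)},y_i)$, $i=1,\dots,n$, with $x^{(i)}\in[0,1]^d$ and
$$y_i=f^*(x^{(i)})+\xi_i .$$
A *hinge* in the variable $x_j$ with knot $t$ is one of the functions $(x_j-t)_+$ and $(t-x_j)_+$. A *term* is a product of at most $s$ hinges in distinct variables. MARS assembles a list of terms in a forward pass of $M$ steps, prunes the list in a backward pass, and fits the surviving terms by least squares.

Ki, Fang and Guntuboyina (2024), henceforth KFG, replaced this search by a lasso. They work with the class $\mathcal F^{d,s}$ of functions
$$f(x)=a+\sum_{1\le|\alpha|\le s}\int_{[0,1)^\alpha}\prod_{j\in\alpha}(x_j-t_j)_+\,d\nu_\alpha(t),$$
where $\alpha$ ranges over subsets of $\{1,\dots,d\}$ and the $\nu_\alpha$ are finite signed measures. Their complexity measure is
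$$V(f)=\sum_\alpha|\nu_\alpha|\big([0,1)^\alpha\setminus\{\mathbf 0\}\big).$$
We write $\bar V(f)$ for the same sum with the origin included. KFG proved that least squares under a bound on $V$ has squared error $n^{-4/5}$ up to logarithms, and that this rate is minimax optimal. They also pointed out that no rate was known for the original algorithm. This leaves open whether the lasso merely makes the analysis easier or has a guarantee that MARS lacks.

We show that the latter is true. For a concrete example, take $d=3$, Gaussian errors, and
$$f^*(x)=\cos 2\pi(x_1+x_2),\qquad p_0(x)=1+\rho(x_3)\cos 2\pi(x_1+x_2).\tag{1}$$
Here $p_0$ is the design density, and
$$\rho(z)=\frac14\sum_{l\ge0}\frac{\theta(4^lz)}{(l+1)^2},\qquad \theta(z)=4\operatorname{dist}(z,\mathbb Z)-1.\tag{2}$$
The density is continuous and lies between $1/2$ and $3/2$. For $s\ge2$, the function $f^*$ belongs to $\mathcal F^{3,s}$, so the rate of KFG applies to the lasso. Yet, with probability tending to one, the first $cn/\log^6n$ steps of MARS use only $x_3$.

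It is well known that a greedy search may overlook an interaction that has no main effects. That observation does not imply inconsistency in fixed dimension. MARS deliberately overfits, and a single hinge in $x_1$ or $x_2$, even one chosen by noise, could expose the interaction. We show that this never happens, over a number of steps within a logarithmic factor of saturation. The variable $x_3$ acts as a *proxy*: it is related to the response at every scale, so it always offers a significant improvement.

A proxy also slows MARS down in additive models, where every hinge is available at every step. The table summarizes our results on the worst-case squared error.

| | $s=1$ | $s\ge2$ |
|---|---|---|
| MARS | exact order $1/M$, for $M\le c\sqrt n/\log n$ | bounded away from $0$, for $M\le cn/\log^6n$ |
| Safeguarded MARS | at most $M^{-4}+M/n$, up to logarithms | at most $M^{-4}+M/n$, up to logarithms |

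The safeguard adds, at each step, the term from a sparse grid that has the largest covariance with the residual. With about $n^{1/5}$ steps it matches the rate of the lasso. It needs no assumption on the design and avoids an optimization over $n^s$ variables.

Section 2 specifies the two algorithms, and Section 3 states the risk bounds. Section 4 describes the forward pass in the presence of a proxy. Earlier work is discussed in Section 5, and the appendix contains the proofs.

## 2. The Algorithm, a Safeguard, and Computation

We identify a function with the vector of its values at the design points, and we write
$$\langle u,v\rangle=\sum_iu_iv_i,\qquad \|u\|^2=\langle u,u\rangle,\qquad \|u\|_n^2=\|u\|^2/n,\qquad L=\log n .$$
For a list $\mathcal B$ of terms, $\mathrm{RSS}(\mathcal B)$ is the residual sum of squares of the least squares fit on $\mathcal B$.

**The forward pass** starts from $\mathcal B_0=\{1\}$. A *candidate* at step $k+1$ consists of a parent $B\in\mathcal B_k$ with fewer than $s$ factors, a variable $x_j$ absent from $B$, and a knot $t$ among the observed values of $x_j$. Its *gain* is the decrease in RSS produced by adding the two terms
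$$B(x)(x_j-t)_+\quad\text{and}\quad B(x)(t-x_j)_+ .$$
The list $\mathcal B_{k+1}$ is obtained by adding a candidate of largest gain. Ties are broken by a fixed ordering of parents, variables and ranks of knots.

**The backward pass** deletes terms from $\mathcal B_M$ one at a time. Among the lists visited, including $\mathcal B_M$, it selects one that minimizes
$$\mathrm{GCV}(\mathcal B)=\frac{\mathrm{RSS}(\mathcal B)}{(1-c(\mathcal B)/n)^2}.$$
We use only that the complexity charge satisfies $0\le c(\mathcal B)\le5|\mathcal B|$, which covers Friedman's recommendations. The least squares fit on the selected list is denoted by $\hat f_M$.

To define the safeguard, let $J=\lceil\log_2n\rceil$. Let $\mathcal D_n$ consist of all products
$$\prod_{j\in\alpha}(x_j-t_j)_+,\qquad 1\le|\alpha|\le s,\quad t_j\in2^{-l_j}\mathbb Z\cap[0,1),\quad \sum_{j\in\alpha}l_j\le J,$$
where the $l_j$ are nonnegative integers. **Safeguarded MARS** starts from the monomials $\prod_{j\in\alpha}x_j$ with $|\alpha|\le s$. At each step it first adds an element $g\in\mathcal D_n$ maximizing $|\langle r,g\rangle|$, where $r$ is the current residual. It then performs Friedman's step. After the usual backward pass we obtain the estimator $\tilde f_M$.

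The extra search is cheap. The knots of $\mathcal D_n$ lie on $O(L^{s-1})$ tensor grids with $O(n)$ points each. On each grid, all the inner products follow from binning the quantities $r_i\prod_{j\in\alpha'}x_j^{(i)}$, $\alpha'\subseteq\alpha$, and taking cumulative sums. For fixed $d$, the search therefore costs $O(nL^{s-1})$ operations per step. The next lemma shows that little is lost by restricting the knots in this way.

**Lemma 2.1.** *For every $f\in\mathcal F^{d,s}$, there is a function $f'=f_0+\sum_{g\in\mathcal D_n}\beta_gg$, with $f_0$ in the span of the initial monomials, such that*
$$\sum_g|\beta_g|\le C_dL^sV(f)\quad\text{and}\quad\|f-f'\|_\infty\le C_dL^{s-1}V(f)/n .$$

## 3. Risk Analysis

We give upper bounds for arbitrary fixed designs first, and then lower bounds for random designs.

### 3.1 Fixed Design

Here the design points are arbitrary, and the errors are independent, centered and sub-Gaussian with parameter $\sigma$. Constants depend only on $d$, and $n$ exceeds a constant depending on $d$.

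**Theorem 3.1.** *Let $s=1$, $f^*\in\mathcal F^{d,1}$ and $1\le M\le\sqrt n$. With probability at least $1-1/n$,*
$$\|\hat f_M-f^*\|_n^2\le C\Big(\frac{\bar V(f^*)^2}{M}+\frac{\sigma^2M\log n}{n}\Big).$$

This is the bound of Barron, Cohen, Dahmen and DeVore (2008) for stepwise regression, with the backward pass included. It makes no use of the smoothness of hinges, so one might expect it to be pessimistic. Theorem 3.6 will show that it is sharp. The safeguarded algorithm does much better.

**Theorem 3.2.** *Let $1\le s\le d$ and $1\le M\le\sqrt n$. Let $f^*$ be arbitrary and let $f\in\mathcal F^{d,s}$. With probability at least $1-1/n$,*
$$\|\tilde f_M-f^*\|_n^2\le C\Big(\|f-f^*\|_n^2+\frac{V(f)^2(\log n)^{7s+3}}{M^4}+\frac{\sigma^2M\log n}{n}\Big).\tag{3}$$
*Suppose that the backward pass is replaced by choosing $k\in\{1,\dots,M\}$ to minimize $\mathrm{RSS}(\mathcal B_k)+\kappa\sigma^2k\log n$, for a sufficiently large constant $\kappa$. Then the fit on the chosen list satisfies (3) with the best $k\le M$ in place of $M$, and with $C$ depending also on $\kappa$.*

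For $f^*\in\mathcal F^{d,s}$ and fixed $V(f^*)$ and $\sigma$, the choice $M\asymp n^{1/5}L^{(7s+2)/5}$ gives the rate
$$n^{-4/5}(\log n)^{7(s+1)/5}.$$
The penalized version attains this rate without knowing $V(f^*)$. We have not tried to minimize the power of the logarithm.

Theorem 3.2 rests on the fact that, under any design, a long sequence of terms must be nearly linearly dependent.

**Proposition 3.3.** *Let $g_1,\dots,g_M\in\mathcal D_n$ with $M\le n$. For at least $M/2$ indices $k$, the $\|\cdot\|_n$-distance from $g_k$ to the span of $g_1,\dots,g_{k-1}$ is at most $CL^{(5s+3)/2}M^{-3/2}$.*

### 3.2 Random Design

Now the design points are i.i.d. with density $p_0$. The errors are i.i.d. $N(0,\sigma^2)$ and independent of the design. We write $\|f\|_{p_0}^2=\int f^2p_0$. In the lower bounds, constants depend only on $d$ and $\sigma$, and $n$ is sufficiently large.

Our main result is that MARS with interactions is inconsistent.

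**Theorem 3.4.** *Let $d\ge3$ and $2\le s\le d$, and let $\rho$ be given by (2). Suppose that either*

*(i) $f^*$ and $p_0$ are given by (1), or*

*(ii) $p_0\equiv1$ and $f^*(x)=\cos2\pi(x_1+x_2)+\rho(x_3)/2$.*

*Let $M=\lfloor cn/\log^6n\rfloor$. With probability at least $1-1/n$, every nonconstant term of $\mathcal B_M$ is a hinge in $x_3$, and every $f$ in the span of $\mathcal B_M$ satisfies*
$$\|f-f^*\|_{p_0}^2\ge\frac15\quad\text{and}\quad\|f-f^*\|_n^2\ge\frac15 .$$

The conclusion covers the whole span of $\mathcal B_M$. It therefore applies to every way of stopping earlier, pruning, or re-estimating the coefficients. Case (i) satisfies the assumptions of Theorem 3.5 of KFG, by their Lemma 4.3, so the lasso converges there at the rate $n^{-4/5}$ up to logarithms. Case (ii) shows that MARS also fails for a continuous regression function with independent uniform covariates.

**Remark 3.5.** Implementations of MARS thin the set of knots by "minspan" and "endspan" rules. Theorems 3.4 and 3.6 remain valid if the permitted knots for the constant parent are chosen by rank and include one of any $\lceil L^2\rceil$ consecutive order statistics. Friedman's rules satisfy this condition. The knots for other parents may be restricted arbitrarily. Our proofs are written for this generality.

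The next theorem matches Theorem 3.1.

**Theorem 3.6.** *Let $d\ge2$, $s=1$ and $1\le M\le c\sqrt n/\log n$. There are a function $f^*$ of $x_1$ with $\bar V(f^*)\le1$ and a continuous density with $1/2\le p_0\le3/2$ for which the following holds. With probability at least $1-1/n$, every nonconstant term of $\mathcal B_M$ is a hinge in $x_2$, and every $f$ in the span of $\mathcal B_M$ satisfies*
$$\|f-f^*\|_{p_0}^2\ge\frac cM\quad\text{and}\quad\|f-f^*\|_n^2\ge\frac cM .$$

In this range the first term in Theorem 3.1 dominates, so the worst-case error of additive MARS has exact order $1/M$. With $n^{1/5}$ steps it is $n^{-1/5}$, and nowhere in the range does it fall below $n^{-1/2}$. Since every hinge is a candidate when $s=1$, the loss here comes from ranking candidates by their gain, and not from the restriction on parents.

The upper bounds carry over to the prediction error.

**Corollary 3.7.** *Let $p_0$ be any density, let $f^*\in\mathcal F^{d,s}$ satisfy $|f^*|\le H$, and truncate the estimators to $[-H,H]$. With probability at least $1-2/n$, the bounds of Theorem 3.1 and of (3) with $f=f^*$ hold for $\|\cdot\|_{p_0}^2$, with $\sigma^2+H^2$ in place of $\sigma^2$.*

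By the minimax lower bound in Theorem 3.9 of KFG, the rate of safeguarded MARS is therefore optimal up to logarithms.

Our lower bounds say nothing about forward passes longer than those stated. We also do not know the behavior of long forward passes when the covariates are independent and $f^*$ is smooth.

## 4. Characterization of the Forward Pass in terms of a Proxy

Both lower bounds come from showing that the forward pass coincides with a univariate one. Throughout this section, $1/2\le p_0\le3/2$ and $|f^*|\le2$. One covariate, called $Z$, is uniformly distributed and satisfies
$$m(z):=\mathbb E[y\mid Z=z]=\sum_{l\ge0}\omega_l\,\theta(4^lz)$$
for a summable sequence $\omega_l\ge0$. "With high probability" means with probability at least $1-Cn^{-2}$.

### 4.1 The Univariate Pass

By the *univariate pass* we mean the forward pass applied to the data $(Z_i,y_i)$ alone.

For an interval $I$, let $\psi_I$ vanish outside $I$ and interpolate linearly the values $0,-1,2,-1,0$ at five equally spaced points of $I$, the endpoints included. It is a combination of five hinges whose coefficients have total modulus $64/|I|$, and it is orthogonal to affine functions in $L^2[0,1]$. If $I$ is a 4-adic interval of length $4^{-l}$, then
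$$\int\psi_I\,m=\frac{\omega_l|I|}{3}.\tag{4}$$
Indeed, the coarser summands of $m$ are affine on $I$. Each finer summand is symmetric and has mean zero on each of its periods, on which $\psi_I$ is affine. Only the $l$th summand contributes, and direct integration gives (4).

Define
$$\Gamma=\min\{n4^{-l}\omega_l^2:\ 4^l\le8M\}.$$

**Proposition 4.1.** *There are constants $c_*,C_*>0$ with the following property. If $M\le n/L^4$ and $\Gamma\ge C_*L^2$, then with high probability each of the first $M$ steps of the univariate pass has gain at least $c_*\Gamma$.*

### 4.2 Candidates in the Other Variables

We next bound the gains of the competing candidates along the univariate pass. In both statements, the assumptions of Proposition 4.1 hold and $x_j$ is a variable other than $z$. The vector $r$ is the residual before any of the first $M$ steps of the univariate pass, and $B$ is any term present at that time. We use the convention $0/0=0$.

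**Proposition 4.2.** *With high probability, for all such $r$ and $B$, every candidate with parent $B$ and variable $x_j$ has gain at most*
$$C\sup_h\frac{\langle r,Bh\rangle^2}{\|Bh\|^2},$$
*where $h$ ranges over the hinges in $x_j$ with knots in $[0,1]$.*

Now scale $B$ and $h$ to have maximum one on $[0,1]$, and let $\tau$ and $t$ be the lengths of their supports.

**Lemma 4.3.** *Let $\mathcal G$ be a $\sigma$-field such that all $(Z_i,y_i)$ are measurable and $X_j^{(1)},\dots,X_j^{(n)}$ are conditionally independent. Suppose that for $t\le t_0$, each $X_j^{(i)}$ lies in each of $[0,t]$ and $[1-t,1]$ with conditional probability at most $2t$. Then with high probability, for all $r$, $B$ and $h$ with $t\le t_0$,*
$$\frac{\langle r,Bh\rangle^2}{\|Bh\|^2}\le CL^2+C\,\frac{\langle r,B\bar h\rangle^2}{n\tau t},\qquad \bar h_i:=\mathbb E[h(X_j^{(i)})\mid\mathcal G].$$

If $X_j$ is uniform and independent of $(Z,y)$, we can take $t_0=1$ and let $\mathcal G$ be generated by the $(Z_i,y_i)$. Then $\bar h$ is constant, and the last term vanishes because $\langle r,B\rangle=0$. Hence, with high probability,
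$$\text{every candidate in such a variable has gain at most }CL^2.\tag{5}$$
This bound does not grow with the number of steps. A union bound over all possible lists of terms would lose a factor of $M$. Conditioning on the univariate pass avoids that loss, which is why Theorem 3.4 reaches nearly $n$ steps.

## 5. Related Work

The existing theory for classes of this type concerns solutions of convex programs. Besides KFG, see Fang, Guntuboyina and Sen (2021), Ortelli and van de Geer (2021), and Ki and Guntuboyina (2025, 2026). Sharp entropy bounds for closely related classes were recently obtained by Bilyk, Neumayer and Ullrich (2026). To our knowledge, no lower bounds of the present kind were available for Friedman's algorithm.

More is known about greedy trees. Scornet, Biau and Vert (2015) proved consistency of random forests for additive models. Tan, Klusowski and Balasubramanian (2024) proved lower bounds for greedy trees when the dimension grows. Closest to Theorem 3.4 are the counterexamples of Devroye, Györfi and Lugosi (1996, Chapter 20) and Biau, Devroye and Lugosi (2008), in which infinitely many stripes distract a tree from a checkerboard. We owe the idea of a distraction at all scales to them. In our case (i), the distraction is carried by the design, so the regression function can be analytic. MARS also refits all its coefficients at each step and keeps every term as a parent, which calls for different arguments.

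Barron et al. (2008) proved the $1/M$ bound for stepwise regression and for the orthogonal greedy algorithm, which selects by covariance. Siegel and Xu (2022) and Li and Siegel (2024) showed that the latter is faster when the dictionary has small entropy. Our proof of Theorem 3.2 follows their approach. It combines their recursion with a determinant argument of DeVore, Petrova and Wojtaszczyk (2013) and with sparse grids (Bungartz and Griebel, 2004). The additions here are a bound valid for every design and the nearly linear search. Theorem 3.6 shows that their improvement fails for stepwise regression, even with a dictionary of univariate hinges.

## Appendix A. Proofs

### A.1 Proof of Lemma 2.1

Call $x\mapsto x$ the hat of level $0$. For $l\ge1$, the hats of level $l$ are the tents of height one on the dyadic intervals of length $2^{1-l}$. Interpolate $(x-t)_+$ on successive dyadic grids. The hinge is affine on every dyadic interval that does not contain $t$. So the difference between successive interpolants is a multiple of a single hat, with coefficient at most $2^{-l}$ in modulus. Taking products gives the uniformly convergent expansion
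$$\prod_{j\in\alpha}(x_j-t_j)_+=\sum_{l\in\mathbb N_0^\alpha}c_l(t)\Lambda_{l,t}(x),\qquad |c_l(t)|\le2^{-|l|},\tag{6}$$
where $|l|=\sum_jl_j$ and $\Lambda_{l,t}$ is a product of hats of levels $l_j$.

At level $l$ there are at most $2^{|l|}$ such products. They take values in $[0,1]$, and no two are nonzero at the same point. If $|l|\le J$, each is a combination of elements of $\mathcal D_n$ with coefficients of total modulus at most $4^s2^{|l|}$. There are at most $CL^s$ levels with $|l|\le J$, and the remaining levels contribute at most $CL^{s-1}/n$ in the supremum norm.

To finish, truncate (6) at $|l|\le J$ and integrate against each $\nu_\alpha$ off the origin. The constant and the atoms at the origin form $f_0$. ∎

### A.2 Proofs of Results in Section 3

#### A.2.1 Proof of Proposition 3.3

Put $D_0=cM/L^{s+1}$. If $D_0<1$, the claim follows from $\|g_k\|_n\le1$, so assume $D_0\ge1$.

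Let $U$ be the span of the products of hats $\Lambda$ whose level satisfies $|l|\le J$ and $2^{-|l|}\|\Lambda\|_n>D_0^{-3/2}$. At each level, $\sum_\Lambda\|\Lambda\|_n^2\le1$. The number of products selected at that level is therefore at most
$$\min\{2^{|l|},\,4^{-|l|}D_0^3\}\le D_0 .$$
So $\dim U\le D:=\lceil CL^sD_0\rceil$. For $g\in\mathcal D_n$, the expansion (6) involves only levels with $|l|\le J$. Hence the $\|\cdot\|_n$-distance from $g$ to $U$ is at most $w:=CL^sD_0^{-3/2}$.

We may assume $w<1$. Let $K$ be the number of indices at which the distance in the proposition is at least $4w$. The Gram matrix of these $K$ vectors, in the normalized inner product, has determinant at least $(4w)^{2K}$. Its eigenvalues sum to at most $K$, and all but the $D$ largest sum to at most $Kw^2$. If $K\ge2D$, the arithmetic–geometric mean inequality gives
$$(4w)^{2K}\le\Big(\frac KD\Big)^D\Big(\frac{Kw^2}{K-D}\Big)^{K-D}\le e^{K/e}\,2^Kw^{2(K-D)},$$
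and so $K\le2D\log(1/w)$. In either case $K\le CDL\le M/2$, provided $c$ is small. Finally, $4w\le CL^{(5s+3)/2}M^{-3/2}$. ∎

#### A.2.2 Proofs of Theorems 3.1 and 3.2

We use a recursion of Barron et al. (2008), in the form employed by Siegel and Xu (2022).

**Lemma A.1.** *Let $\mathcal D$ be a finite set of functions, and let $f'=f_0+\sum_{g\in\mathcal D}\beta_gg$ with $f_0\in\operatorname{span}\mathcal B_0$ and $\sum|\beta_g|\le W$. Let $r_k$ be the residual after $k$ steps, and let $g_{k+1}\in\mathcal D$ maximize $|\langle r_k,g\rangle|$. Let $\delta_{k+1}$ be the $\|\cdot\|_n$-distance from $g_{k+1}$ to $\operatorname{span}\mathcal B_k$. If each step lowers the RSS at least as much as adding $g_{k+1}$ would, then*
$$\|r_M\|_n^2\le\|y-f'\|_n^2+4W^2\Big/\sum_{k=1}^M\delta_k^{-2}.$$

*Proof.* Put $e_k=\|r_k\|_n^2-\|y-f'\|_n^2$. This sequence is nonincreasing, and we may assume $e_M>0$. Since $r_k\perp f_0$ and $\langle r_k,y\rangle=\|r_k\|^2$,
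$$\frac Wn|\langle r_k,g_{k+1}\rangle|\ge\frac1n\langle r_k,f'\rangle\ge\|r_k\|_n^2-\|r_k\|_n\|y-f'\|_n\ge\frac{e_k}2 .$$
Hence $e_{k+1}\le e_k-e_k^2/(4W^2\delta_{k+1}^2)$. This implies $1/e_{k+1}\ge1/e_k+1/(4W^2\delta_{k+1}^2)$, and summing over $k$ gives the claim. ∎

For Theorem 3.1, let $\mathcal D$ consist of the hinges $(x_j-t)_+$ with observed knots. At the design points, any hinge $(x_j-t)_+$ equals a constant plus a convex combination of these. So Lemma A.1 applies with $f'=f^*$, $W=\bar V(f^*)$ and $\delta_k\le1$.

For Theorem 3.2, take $\mathcal D=\mathcal D_n$ and take $f'$ from Lemma 2.1. The functions $g_k$ are actually added to the list, so Proposition 3.3 gives $\sum_k\delta_k^{-2}\ge cM^4/L^{5s+3}$.

Both algorithms draw their terms from a set of at most $(Cn)^s$ terms that does not depend on the errors. For a list $\mathcal B$ from this set, let $\Pi_{\mathcal B}$ be the projection onto the span of $\mathcal B$ and $f^*$. By sub-Gaussian tail bounds and a union bound, with probability at least $1-1/n$,
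$$\|\Pi_{\mathcal B}\xi\|^2\le C\sigma^2|\mathcal B|L\ \text{ for all nonempty }\mathcal B,\qquad \|\xi\|_n^2\le C\sigma^2L,$$
and
$$\|y-f'\|_n^2\le\|\xi\|_n^2+2\|f'-f^*\|_n^2+C\sigma^2L/n .$$
On this event, $\mathrm{RSS}(\mathcal B_M)/n-\|\xi\|_n^2$ is bounded by the right-hand side of the relevant theorem. Here $M\le\sqrt n$ is used to absorb the approximation error in Lemma 2.1.

If $f_{\mathcal B}$ is the least squares fit on $\mathcal B$ and $u=f_{\mathcal B}-f^*$, then
$$\mathrm{RSS}(\mathcal B)-\|\xi\|^2=\|u\|^2-2\langle\Pi_{\mathcal B}\xi,u\rangle\ge\tfrac12\|u\|^2-2\|\Pi_{\mathcal B}\xi\|^2 .$$
Therefore
$$\|f_{\mathcal B}-f^*\|_n^2\le2\big(\mathrm{RSS}(\mathcal B)/n-\|\xi\|_n^2\big)+C\sigma^2|\mathcal B|L/n .\tag{7}$$
The list $\hat{\mathcal B}$ chosen by the backward pass has at most $CM$ terms, and
$$\mathrm{RSS}(\hat{\mathcal B})\le\mathrm{GCV}(\hat{\mathcal B})\le\mathrm{GCV}(\mathcal B_M)\le(1+CM/n)\,\mathrm{RSS}(\mathcal B_M).$$
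Substituting this in (7) proves Theorem 3.1 and (3).

For the penalized choice $\hat k$, take $\kappa$ so large that the last term of (7) at $\mathcal B_{\hat k}$ is at most $2\kappa\sigma^2\hat kL/n$. By minimality, the right-hand side of (7) is then at most
$$2\big(\mathrm{RSS}(\mathcal B_k)/n-\|\xi\|_n^2+\kappa\sigma^2kL/n\big)$$
for every $k\le M$. The bound on $\mathrm{RSS}(\mathcal B_k)$ obtained above completes the proof. ∎

#### A.2.3 Proof of Theorem 3.4

We first record a bound that is also used in the next proof. Suppose that, given the $Z_i$, the variables $\zeta_i$ are independent, centered and sub-Gaussian with parameter $\varsigma$. Let $P$ be the projection onto any space of linear splines in $z$ with at most $M$ given knots. With probability at least $1-n^{-10}$, simultaneously for all such $P$,
$$\|P\zeta\|^2\le C\varsigma^2ML .\tag{8}$$
Indeed, there are at most $n^2$ blocks of consecutive order statistics. By a union bound, the projection of $\zeta$ onto the affine functions on any one block has squared norm at most $C\varsigma^2L$. The range of $P$ lies in an orthogonal sum of at most $M+1$ such spaces.

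Now take $Z=X_3$ and $T=X_1+X_2\bmod1$. In both cases, $Z$ and $T$ are uniform and $m=\rho/2$. Thus $\omega_l=(l+1)^{-2}/8$, $|m|\le0.21$, and $\Gamma\ge c'n/(ML^4)$.

The map $(x_1,x_2)\mapsto(x_1,\,x_1+x_2\bmod1)$ preserves Lebesgue measure, and both $p_0$ and $f^*$ depend only on $(T,Z)$. Hence $X_1$ is uniform and independent of $(Z,y)$. The same holds for $X_2$ and for each of $X_4,\dots,X_d$.

If the constant in the definition of $M$ is small, then $\Gamma/L^2$ is as large as we wish. By Proposition 4.1 and (5), each step of the univariate pass then beats every candidate in another variable. A candidate in the variable $z$ must have the constant parent, since all other parents contain $z$. By induction, the forward pass coincides with the univariate pass for $M$ steps.

For any function $f$ of $z$,
$$\|f-f^*\|_{p_0}^2\ge\mathbb E\operatorname{Var}(f^*\mid Z)\ge\tfrac12-0.21^2>\tfrac15 .$$
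For the empirical norm, let $P$ project onto $\operatorname{span}\mathcal B_M$ and put $\zeta=f^*-m$. In both cases,
$$\|f^*-Pf^*\|\ge\|\cos2\pi T\|-\|m\|-\|P\zeta\| .$$
By Hoeffding's inequality and (8), the right-hand side is at least $(2^{-1/2}-0.21-o(1))\sqrt n>\sqrt{n/5}$ with high probability. ∎

#### A.2.4 Proof of Theorem 3.6

*The example.* Let $N$ be a multiple of $4$, and put $a=1/(16N^2)$. We choose $N$ so that
$$\frac{c_1}{16M}\le a^2\le\frac{c_1}{M},$$
where $c_1$ is a small constant. The constants $c'$ and $C$ below do not depend on $c_1$.

Partition $[1/4,3/4]$ into intervals $I$ of length $1/N$, and put $\varphi=\frac12\sum_I\psi_I$. Then $|\varphi|\le1$, $\int\varphi^2=1/12$ and $\bar V(\varphi)\le16N^2$. Let $l_0$ be the least integer with $4^{l_0}\ge8M$, and define
$$f^*(x)=a\varphi(x_1),\qquad p_0(x)=1+\rho_M(x_2)\varphi(x_1),\qquad \rho_M(z)=\frac14\sum_{l=0}^{l_0}2^{l-l_0}\theta(4^lz).$$
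We have $\bar V(f^*)\le1$ and $|\rho_M|\le1/2$, and all one-dimensional marginals are uniform. With $Z=X_2$, we get $m=a\rho_M/12$, and so
$$\Gamma\ge c'na^2/M .$$
For $M\le c\sqrt n/L$ with $c$ small, Proposition 4.1 applies. The variables $X_3,\dots,X_d$ are covered by (5). It remains to bound the gains of the candidates in $x_1$.

*A covariance bound.* Let $\eta$ be either a hinge in $x_1$ of unit slope or the indicator $\eta_0$ of $x_1\in[1/4,3/4]$. Put $\tilde\eta=\eta-\int\eta$. The function $\varphi$ is orthogonal to affine functions on each cell, so $|\int\varphi\eta|\le N^{-2}=16a$. Consequently,
$$|\mathbb E[\tilde\eta\mid Z]|\le8a,\qquad |\mathbb E[y\tilde\eta]|\le16a^2 .$$

Let $P$ be the projection at any step of the univariate pass. We apply Bernstein's inequality and (8), with a union bound over knots in $n^{-1}\mathbb Z$. Rounding a knot changes $\eta$ by at most $1/n$, which is negligible. With high probability, uniformly in $\eta$ and $P$,
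$$|\langle y,\tilde\eta\rangle|\le Cna^2+C\sqrt{nL},\qquad \|Py\|+\|P\tilde\eta\|\le Ca\sqrt n+C\sqrt{ML}.$$
Since $\langle r,\eta\rangle=\langle y,\tilde\eta\rangle-\langle Py,P\tilde\eta\rangle$ and $ML\le\sqrt n$, we obtain
$$\langle r,\eta\rangle^2\le Cn(na^4+L).\tag{9}$$

*Gains in $x_1$.* If a hinge $h$ of unit slope has support of length at least $1/4$, then $\|h\|^2\ge c'n$ with high probability. So (9) gives $\langle r,h\rangle^2/\|h\|^2\le C(na^4+L)$.

For shorter supports, apply Lemma 4.3 with $t_0=1/4$. Let $\mathcal G$ be generated by the values of $Z$, $\xi$, $\eta_0(X_1)$ and $X_1\eta_0(X_1)$ in the sample. The responses are $\mathcal G$-measurable, because $f^*$ vanishes outside $[1/4,3/4]$. The values of $X_1$ outside this interval are conditionally uniform on its complement. Hence $\bar h=t(1-\eta_0)$ for a hinge scaled to have maximum one. By Lemma 4.3 and (9),
$$\frac{\langle r,h\rangle^2}{\|h\|^2}\le CL^2+\frac{Ct\,\langle r,\eta_0\rangle^2}{n}\le C(na^4+L^2).$$
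By Proposition 4.2, every candidate in $x_1$ therefore has gain at most $C(na^4+L^2)$.

*Conclusion.* The univariate steps gain at least $c_*c'na^2/M$. This exceeds all competing gains if we choose first $c_1$ and then $c$ small enough. So the forward pass coincides with the univariate pass.

We have $\mathbb E(f^*)^2=a^2/12$ and $|m|\le a/24$. Thus $\mathbb E\operatorname{Var}(f^*\mid Z)\ge a^2/25$. By Hoeffding's inequality and (8), with high probability the final projection satisfies
$$\|f^*-Pf^*\|\ge\|f^*\|-\|m\|-\|P(f^*-m)\|\ge a\sqrt n/5 .$$
Since $a^2\ge c_1/(16M)$, both lower bounds follow. ∎

#### A.2.5 Proof of Corollary 3.7

We use Theorem 11.2 of Györfi et al. (2002). It states that, for a class $\mathcal H$ of functions bounded by $b$,
$$\mathbb P\big(\exists u\in\mathcal H:\ \|u\|_{p_0}>2\|u\|_n+\epsilon\big)\le3\,\mathbb E\,\mathcal N\big(\sqrt2\,\epsilon/24\big)\,e^{-n\epsilon^2/(288b^2)},$$
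where $\mathcal N$ is the covering number of $\mathcal H$ in the empirical $L^2$ norm of $2n$ sample points.

Let $\mathcal H$ consist of the differences between $f^*$ and the truncated combinations of at most $CM$ terms, with arbitrary knots. On $2n$ points, the factors of a term have at most $(Cn)^s$ activation patterns. Given its pattern, a term lies in a space of dimension at most $2^s$. So the combinations lie in a union of at most $n^{CM}$ spaces of dimension at most $CM$.

By Theorems 9.4 and 9.5 of the same book, the truncation of each space has covering number at most $n^{CM}$ at radius $H/n$. Take $b=2H$ and $\epsilon^2=CH^2ML/n$. Truncation does not increase the empirical error, so the corollary follows from Theorems 3.1 and 3.2. ∎

### A.3 Proofs of Results in Section 4

With high probability, the following three statements hold for a suitable constant $C_0$.

**(a)** For every $j$ and every rectangle $R$ in the $(z,x_j)$-plane, the number $\#R$ of design points in $R$ satisfies
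$$|\#R-n\mathbb P(R)|\le\tfrac1{100}\max\{n\mathbb P(R),\,C_0L\}.$$

**(b)** $\|y\|_\infty\le C\sqrt L$.

**(c)** For every 4-adic interval $I$ of length $4^{-l}\ge L/n$ with midpoint $z_I$,
$$\Big|\langle y,\psi_I\rangle-\frac{n\omega_l|I|}3\Big|+|\langle1,\psi_I\rangle|+\Big|\Big\langle\frac{z-z_I}{|I|},\psi_I\Big\rangle\Big|\le C\sqrt{n|I|L}.$$

Statement (b) is a Gaussian tail bound. The other two follow from Bernstein's inequality and a union bound. For (a), sandwich each rectangle between two with corners in $n^{-2}\mathbb Z$; for (c), use (4). We work on this event.

Fix a large absolute constant $K$, and put $\ell_1=KC_0L/n$ and $\ell_2=K\ell_1$. Given nodes $0=z_0<\dots<z_{k+1}=1$, let $\mathcal S$ be the space of linear splines on them, and let $P_{\mathcal S}$ be the projection onto it. The intervals between consecutive nodes are called *gaps*. Let $\Lambda_q$ be the nodal basis function at $z_q$, and let $\lambda_q$ be the length of its support. We say that $\mathcal S$ is *$\ell$-resolved* if $\lambda_q\ge\ell$ for all $q$.

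We need three lemmas, which are proved in Appendix A.4.

**Lemma A.2.** *If $\mathcal S$ is $\ell_1$-resolved, then $\|P_{\mathcal S}y\|_\infty\le5\|y\|_\infty$, and every $u\in\mathcal S$ satisfies*
$$\frac n8\sum_q\lambda_qu(z_q)^2\le\|u\|^2\le n\sum_q\lambda_qu(z_q)^2 .$$

**Lemma A.3.** *Let $\mathcal S$ be $\ell_2$-resolved. If adding a knot produces a space that is not $\ell_2$-resolved, then that knot has gain at most $CL^2$.*

**Lemma A.4.** *Let $M\le n/L^4$ and $\Gamma\ge C_*L^2$, with $C_*$ large. If $\mathcal S$ is $\ell_2$-resolved and has fewer than $M$ interior nodes, then some permitted knot has gain at least $c_*\Gamma$, where $c_*$ does not depend on $C_*$.*

#### A.3.1 Proof of Proposition 4.1

Every candidate at the first step adds the linear function and one knot. So the first knot maximizes the gain relative to the space of affine functions, which is $\ell_2$-resolved. Each later step adds one knot to a spline space.

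Take $C_*$ so large that $c_*\Gamma$ exceeds the bound in Lemma A.3. By Lemma A.4, a step from an $\ell_2$-resolved space gains at least $c_*\Gamma$. By Lemma A.3, the new space is then $\ell_2$-resolved as well. The proposition follows by induction. ∎

This proof gives two further facts that we use below. All residuals of the univariate pass satisfy $\|r\|_\infty\le C\sqrt L$, by Lemma A.2 and (b). Every parent $B$ has support of length $\tau\ge\ell_2$.

#### A.3.2 Proof of Proposition 4.2

Let $\mathcal S$ be the current spline space. At the first step, let it be the space of affine functions, which contains the current model.

By symmetry, suppose that the candidate has knot $t\le1/2$, and put $h=(t-x_j)_+$. Since $B$ is in the model, the candidate enlarges the model by the span of $Bx_j$ and $Bh$. We claim that, for all real $\beta_1$ and $\beta_2$,
$$\operatorname{dist}(\beta_1Bx_j+\beta_2Bh,\ \mathcal S)\ge c\big(|\beta_1|\,\|B\|+|\beta_2|\,\|Bh\|\big).\tag{10}$$

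Let $u,v\in\mathcal S$, and let $G$ be a gap with $|G|\ge\ell_1/2$. On $G\times[1/2,1]$, the function $v(z)x_j-u(z)$ is affine in each variable. Its modulus is largest at a corner, where it is at least $c\max_G(|u|+|v|)$. It keeps at least half of that size on the rectangle at this corner whose sides are shorter by a factor of $8$. By (a), that rectangle contains at least $cn|G|$ design points, provided $K$ is large.

Every node $z_q$ is an endpoint of a gap of length at least $\lambda_q/2\ge\ell_1/2$. Summing over these gaps and using Lemma A.2, we get
$$\sum_{i:\,X_j^{(i)}\ge1/2}\big(v(Z_i)X_j^{(i)}-u(Z_i)\big)^2\ge c\big(\|u\|^2+\|v\|^2\big).$$
Take $v=\beta_1B$, and put $w=\beta_1Bx_j+\beta_2Bh-u$. Since $h$ vanishes where $x_j\ge1/2$, we obtain $\|w\|\ge c(\|u\|+|\beta_1|\,\|B\|)$. The triangle inequality gives $|\beta_2|\,\|Bh\|\le\|w\|+|\beta_1|\,\|B\|+\|u\|$. Together these prove (10).

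The gain is the supremum, over $\beta_1$ and $\beta_2$, of $\langle r,\beta_1Bx_j+\beta_2Bh\rangle^2$ divided by the squared distance from this function to the current model. By (10), it is at most
$$C\Big(\frac{\langle r,Bx_j\rangle^2}{\|B\|^2}+\frac{\langle r,Bh\rangle^2}{\|Bh\|^2}\Big).$$
Finally, $x_j$ is the hinge with knot $0$, and $\|Bx_j\|\le\|B\|$. ∎

#### A.3.3 Proof of Lemma 4.3

If $n\tau t\le8C_0L$, then by (a) the support of $Bh$ contains at most $CL$ design points. The Cauchy–Schwarz inequality gives
$$\langle r,Bh\rangle^2\le CL\|r\|_\infty^2\|Bh\|^2\le CL^2\|Bh\|^2 .$$

Suppose now that $n\tau t>8C_0L$, so that in particular $t>1/n$. The rectangle on which both $B$ and $h$ are at least $1/2$ has probability at least $\tau t/8$. Hence $\|Bh\|^2\ge cn\tau t$ by (a).

The whole univariate pass is $\mathcal G$-measurable. Given $\mathcal G$, the quantity $\langle r,B(h-\bar h)\rangle$ is a sum of independent centered variables bounded by $\|r\|_\infty$. Its variance is at most $2tN_B\|r\|_\infty^2$, where $N_B$ is the number of design points in the support of $B$.

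Apply Bernstein's inequality conditionally on $\mathcal G$. Take a union bound over the steps, the parents, the two orientations of $h$, and $t\in n^{-3}\mathbb Z$. For $t>1/n$, rounding $t$ down to this grid changes the scaled hinge by at most $2n^{-2}$, which is negligible. Since $N_B\le2n\tau$ by (a), with high probability
$$|\langle r,B(h-\bar h)\rangle|\le C\|r\|_\infty\big(\sqrt{n\tau tL}+L\big)\le CL\sqrt{n\tau t}.$$
Combining this with $\|Bh\|^2\ge cn\tau t$ proves the lemma. ∎

### A.4 Proofs of Lemmas in Appendix A.3

#### A.4.1 Proof of Lemma A.2

We adapt the diagonal dominance argument of Ciesielski (1963). The upper level sets of $\Lambda_q$ are intervals contained in its support. So by (a),
$$\big|\|\Lambda_q\|^2-n\lambda_q/3\big|\le n\lambda_q/100,\qquad \big|\langle1,\Lambda_q\rangle-n\lambda_q/2\big|\le n\lambda_q/100 .$$
The Gram matrix of the $\Lambda_q$ has nonnegative entries, and its $q$th row sums to $\langle1,\Lambda_q\rangle$. The diagonal entry thus exceeds the sum of the other entries in its row by
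$$2\|\Lambda_q\|^2-\langle1,\Lambda_q\rangle\ge n\lambda_q/8 .$$
This gives the lower bound on $\|u\|^2$. The upper bound follows from $u^2\le\sum_qu(z_q)^2\Lambda_q$.

Finally, let $q$ be a node at which $|P_{\mathcal S}y|$ is largest. The $q$th normal equation gives
$$\frac{n\lambda_q}8\|P_{\mathcal S}y\|_\infty\le|\langle y,\Lambda_q\rangle|\le0.51\,n\lambda_q\|y\|_\infty .\qquad∎$$

#### A.4.2 Proof of Lemma A.3

Let $t$ be the new knot and $\mathcal S'$ the new space. Only three nodal basis functions are new, namely those at $t$ and at its two neighbors. Each has a kink at $t$, so each spans $\mathcal S'$ together with $\mathcal S$.

Suppose first that one of them, $\Lambda$, has support of length less than $\ell_1$. By (a), its support contains at most $2n\ell_1$ design points. Lemma A.2 gives $\|u\|_\infty^2\le8\|u\|^2/(n\ell_2)$ for $u\in\mathcal S$. By the Cauchy–Schwarz inequality,
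$$\|P_{\mathcal S}\Lambda\|^2\le\frac{16}{K}\|\Lambda\|^2\le\frac12\|\Lambda\|^2 .$$
With $r=y-P_{\mathcal S}y$, the gain is therefore at most
$$\frac{2\langle r,\Lambda\rangle^2}{\|\Lambda\|^2}\le4n\ell_1\|r\|_\infty^2\le CL^2 .$$

Otherwise $\mathcal S'$ is $\ell_1$-resolved, so $u=P_{\mathcal S'}y$ satisfies $\|u\|_\infty\le5\|y\|_\infty$. The gain equals $\operatorname{dist}(u,\mathcal S)^2$. Let $b_1\le b_2$ be the lengths of the two gaps adjacent to $t$. The slope of $u$ jumps at $t$ by at most $20\|y\|_\infty/b_1$.

The basis functions at $t$ and at its nearer neighbor both have a slope jump at $t$ of at least $1/b_1$ in modulus. One of these two has support of length less than $2\ell_2$. Indeed, if the short support belongs to the farther neighbor, then $b_1+b_2\le2b_2<2\ell_2$. Subtracting from $u$ a multiple of this basis function, with coefficient at most $20\|y\|_\infty$ in modulus, removes the kink at $t$. Hence the gain is at most $Cn\ell_2\|y\|_\infty^2\le CL^2$. ∎

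#### A.4.3 Proof of Lemma A.4

Some gap $G$ has length $b\ge1/M\ge L^4/n$. It contains a 4-adic interval $I$ with $b/8<|I|=4^{-l}\le b/2$. In particular, $n|I|\omega_l^2\ge\Gamma$.

The fit $P_{\mathcal S}y$ is affine on $I$ and is bounded by $C\sqrt L$. So by (c), the residual $r=y-P_{\mathcal S}y$ satisfies
$$\langle r,\psi_I\rangle\ge\frac{n\omega_l|I|}3-CL\sqrt{n|I|}\ge\frac{n\omega_l|I|}4,$$
where the last step holds when $C_*$ is large.

For $t\in G$, let $e_t$ be the hinge $(z-t)_+$ minus its linear interpolant at the nodes of $\mathcal S$. This function is supported on $G$, and
$$\|e_t\|_\infty\le b,\qquad \|e_t-e_{t'}\|_\infty\le|t-t'|,\qquad \langle r,e_t\rangle=\langle r,(z-t)_+\rangle .$$
Recall that $\psi_I$ is a combination of hinges with knots in $I$ and coefficients of total modulus $64/|I|$. Hence some $t\in I$ satisfies $|\langle r,e_t\rangle|\ge n\omega_l|I|^2/256$.

By (a), there is a permitted knot $t'\in G$ with $|t-t'|\le CL^2/n$, and $G$ contains at most $2nb$ design points. Replacing $t$ by $t'$ therefore changes the inner product by at most $CbL^{5/2}$. This is negligible, because
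$$n\omega_l|I|\ge\sqrt{n|I|\,\Gamma}\ge cL^3 .$$
Since $\|e_{t'}\|^2\le2nb^3$, the gain of $t'$ is at least
$$\frac{\langle r,e_{t'}\rangle^2}{\|e_{t'}\|^2}\ge c_*\,n|I|\,\omega_l^2\ge c_*\Gamma .\qquad∎$$
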